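\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Rad}{\mathfrak{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fat}{\mathrm{fat}}

\begin{document}

\title{Sharp Logarithmic Exponents in $\ell_\infty$ Vector Contraction\\ for General Lipschitz Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much the Rademacher complexity of an $\R^k$-valued class on $n$ points can grow under composition with functions that are $1$-Lipschitz in the $\ell_\infty$ norm. Foster and Rakhlin bounded this growth, relative to the worst-case complexity of one coordinate, by roughly $\sqrt{k}\log^{3/2+\delta}n$. We show that the exponent $3/2$ cannot be lowered. More precisely, for all $k$ and $n$ the best factor is at least of order
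\[
\min\Big\{k,\ \sqrt n,\ \sqrt{k\log(ek)}\,\log\Big(e+\frac{n}{k\log(ek)}\Big)\Big\},
\]
and we prove an upper bound that matches it within a factor $O(\log\log k)$. It follows that no bound independent of $n$ can improve the order $k$ given by Maurer's inequality. The lower bound comes from a random tree of sparse functions in which $k$ coordinates together can use every scale, while a single coordinate cannot, on any sample.
\end{abstract}

\section{Introduction}

The contraction inequality of Ledoux and Talagrand \cite{LT} is a basic tool for bounding Rademacher complexities. It says that composing a real-valued class with $1$-Lipschitz functions does not increase its complexity. One can therefore remove the loss function from a generalization bound and work with the predictors alone \cite{BM}.

In multi-class prediction, multi-output regression and clustering, the predictor has $k$ coordinates. The vector contraction inequality of \cite{Maurer} covers losses that are Lipschitz in $\ell_2$. It bounds the complexity of the loss class by $\sqrt2\,k$ times that of the worst coordinate. Many losses are Lipschitz in $\ell_\infty$, which is a stronger property, and this has been used to reduce the dependence on $k$ in specific problems \cite{FMN,LDZK,RK}.

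A general inequality for $\ell_\infty$-Lipschitz functions is proved by Foster and Rakhlin \cite{FR}. Let $R$ be the largest worst-case, unnormalized Rademacher complexity of a coordinate class on $n$ points, and let $B$ bound the predictors and the losses. They show that for every $\delta>0$ the complexity of the loss class is at most
\begin{equation}\label{eq:FR}
C_\delta\,\sqrt{k}\;R\,\log^{3/2+\delta}(Bn/R).
\end{equation}
Following \cite{SST}, the proof passes from Rademacher complexity to covering numbers, then to the fat-shattering dimension, and back. Dudley's integral costs one logarithm, and the sup-norm covering bound of Rudelson and Vershynin \cite{RV} costs the rest. For $k=1$ all of this loss is an artifact of the proof. It is noted in \cite{FR} that \eqref{eq:FR} is tight up to logarithmic factors, which leaves the question of which logarithms are needed.

Some logarithm in $k$ is known to be necessary. The VC dimension of a $k$-fold union can exceed that of the base class by a factor of order $k\log k$ \cite{EA,CMK}, and this gives a lower bound of order $\sqrt{k\log k}$. We know of no larger lower bound. In the other direction, \cite{AK} bounds the fat-shattering dimension of Lipschitz aggregations, with a factor $\log^{1+\varepsilon}(Bk/t)$ at scale $t$. That paper also records a bound of Zhivotovskiy, of order $\sqrt{k\log k}\,\log(n/k)$, for the maximum of $k$ linear functions. These results are compatible with a general inequality whose factor is $\sqrt{k\log k}$, free of $n$ as in the scalar case.

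In this paper, we show that there is no such inequality. For general Lipschitz functions the whole logarithm from Dudley's integral is necessary, and it multiplies $\sqrt{k\log k}$ until the factor reaches $k$. We also sharpen \eqref{eq:FR}. The two results determine the best factor for all $k$ and $n$ within $O(\log\log k)$. They give the exact exponents of $\log k$ and $\log n$, but we do not remove this last gap.

The lower bound is the main contribution. To make Dudley's integral tight one needs a class that is large at many scales along each of its functions. If this is done directly, a sample can be tailored to several scales at once, and the complexity of a single coordinate grows as well. We prevent this by letting the support of each scale depend gradually on the choices made at all coarser scales. A sample can then be tailored to only a few histories, and a function that leaves these histories loses most of its later scales. This property has to hold for all samples simultaneously. We obtain it from a union bound over disjoint paths in a random tree.

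Section~\ref{sec:setup} defines the problem and Section~\ref{sec:main} states the results. Sections~\ref{sec:lower} and~\ref{sec:upper} give the construction and the main steps of the two proofs, and Section~\ref{sec:conclusion} discusses what remains open. Complete proofs are in the appendices.

\section{Problem Setup and Notations}\label{sec:setup}

For a nonempty class $\cG$ of real functions on a set $\cX$ and a sample $x_{1:n}\in\cX^n$, with repetitions allowed, put
\[
\Rad(\cG;x_{1:n})=\E\sup_{g\in\cG}\sum_{i=1}^n\epsilon_i g(x_i),
\qquad
\Rad_n(\cG)=\sup_{x_{1:n}}\Rad(\cG;x_{1:n}),
\]
where the $\epsilon_i$ are independent uniform signs. For a class $\cF$ of maps $\cX\to\R^k$, let $\cF_r$ be the class of their $r$-th coordinates. Given $\phi_1,\dots,\phi_n:\R^k\to\R$, write
\[
\Rad(\phi\circ\cF;x_{1:n})=\E\sup_{f\in\cF}\sum_{i=1}^n\epsilon_i\phi_i(f(x_i)).
\]
Lipschitz constants always refer to the $\ell_\infty$ norm.

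\begin{definition}[Contraction factor]
Let $\kappa(k,n)$ be the smallest number such that
\[
\Rad(\phi\circ\cF;x_{1:n})\le\kappa(k,n)\,\max_{r\le k}\Rad_n(\cF_r)
\]
for all $\cX$, $\cF$ and $x_{1:n}$, and all $1$-Lipschitz $\phi_1,\dots,\phi_n$.
\end{definition}

The worst-case complexity on the right is essential. With the empirical complexity in its place, the best factor is already of order $k$ for $n=k$ \cite[Proposition 1]{FR}. Clearly $\kappa(k,n)\ge1$. Adding zero coordinates shows that $\kappa(k,n)$ is nondecreasing in $k$.

\subsection{Notations}
The letters $c,C$ denote positive absolute constants that may change from line to line. Logarithms are natural unless a base is shown, and $[N]=\{1,\dots,N\}$. We set
\[
\Lambda(k,n)=\log\Big(e+\frac{n}{k\log(ek)}\Big),\qquad \psi(p)=p\log^2p\quad(p\ge2).
\]
The function $\psi$ is increasing, and $\psi(\lambda p)\le C\lambda^2\psi(p)$ for $\lambda\ge1$.

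A set $A\subset\R^m$ \emph{$t$-shatters} $S\subset[m]$ if there is $h\in\R^S$ such that, for every $\sigma\in\{\pm1\}^S$, some $f\in A$ has $\sigma_i(f_i-h_i)\ge t$ for all $i\in S$. The largest size of such an $S$ is $\fat_t(A)$. A \emph{$\theta$-random subset} of $[N]$ contains each point independently with probability $\theta$.

\section{Main Results}\label{sec:main}

We state the lower bound first, then the upper bound, and then what they imply for the inequalities of \cite{FR} and \cite{Maurer}.

\subsection{Lower bound on the contraction factor}

\begin{theorem}[Lower bound]\label{th:lower}
For all $k,n\ge1$,
\[
\kappa(k,n)\ge c\,\min\Big\{k,\ \sqrt n,\ \sqrt{k\log(ek)}\,\Lambda(k,n)\Big\}.
\]
\end{theorem}

The theorem follows from the next proposition, in which $L$ is the number of scales. Both are proved in Appendix~\ref{app:lower}.

\begin{proposition}\label{prop:example}
There is an absolute constant $k_0$ with the following property. Let $k\ge k_0$ and $L\ge1$ be integers with $(L+1)^2\le k/\log k$, and let $N=\lceil 8\cdot256^L\,k\log k\rceil$. Then there are a finite class $\cF$ of maps $[N]\to[0,1]^k$ and a $1$-Lipschitz function $\phi:\R^k\to[-1,1]$ such that
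\[
\max_{r\le k}\Rad_n(\cF_r)\le C\sqrt n\quad\text{for every }n\ge1,
\qquad
\Rad\big(\phi\circ\cF;(1,\dots,N)\big)\ge c\,L\sqrt{Nk\log k}.
\]
\end{proposition}

\begin{remark}
The same $\phi$ is used at every sample point. The sample need not be adversarial either. By Lemma~\ref{lem:repeat}, on $n\ge N$ independent uniform points of $[N]$ the expected complexity of $\phi\circ\cF$ is at least $cL\sqrt{nk\log k}$.
\end{remark}

\subsection{Upper bound on the contraction factor}

\begin{theorem}[Upper bound]\label{th:upper}
For all $k,n\ge1$,
\[
\kappa(k,n)\le C\,\min\Big\{k,\ \sqrt n,\ \sqrt{k\log(ek)}\,\Lambda(k,n)\,\log\log(e^2k)\Big\}.
\]
\end{theorem}

\begin{remark}\label{rem:range}
Unlike \eqref{eq:FR}, this bound does not involve the range of the functions. If $\|f(x)\|_\infty\le B$ is known and $R=\max_r\Rad_n(\cF_r)$, the proof also allows $\Lambda(k,n)$ to be replaced by $\log(e+Bn/(R\sqrt k))$.
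\end{remark}

\subsection{Optimality of the known inequalities}

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item[(a)] For $n\ge16$,
\[
c\log^{3/2}n\ \le\ \sup_{k\ge1}\frac{\kappa(k,n)}{\sqrt k}\ \le\ C\log^{3/2}n\,\log\log n.
\]
Moreover, \eqref{eq:FR} is false if $3/2+\delta$ is replaced by any exponent in $[0,3/2)$.
\item[(b)] If $\log n\ge C\sqrt{k/\log(ek)}$, then $ck\le\kappa(k,n)\le\sqrt2\,k$.
\end{enumerate}
\end{corollary}

Part (b) says that, among bounds independent of $n$, $\ell_\infty$-Lipschitz functions admit no better order than $\ell_2$-Lipschitz functions.

\section{A Random Tree of Sparse Functions}\label{sec:lower}

In this section we construct the class in Proposition~\ref{prop:example} and outline its analysis. The proofs are in Appendix~\ref{app:lower}. Fix $k,L,N$ as in the proposition, with $k_0$ large, and set
\[
D_\ell=16^{L+\ell},\qquad \delta_\ell=D_\ell^{-1/2},\qquad
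u=\log\frac{k}{(L+1)^{3/2}},\qquad G(a)=a^{-3/2}e^{u/a}.
\]
The assumption $(L+1)^2\le k/\log k$ gives
\begin{equation}\label{eq:u}
u\ge\tfrac14\log k,\qquad e^u\ge\sqrt L\,\log k .
\end{equation}

\paragraph{One coordinate.}
Take a rooted tree of depth $L$ in which every vertex of depth $j-1$ has $k^{D_j}$ children. It has at most $k^{2D_j}$ vertices of depth $j$. For every vertex $v$ of depth $j$ and every level $\ell\in[L]$ with $\ell\ge j$, draw a random subset $E_\ell(v)$ of $[N]$. All these sets are independent, and $E_\ell(v)$ is $\theta$-random with
\[
\theta=\frac{G(\ell-j+2)}{G(\ell-j+1)}\quad\text{if }j\ge1,
\qquad
\theta=\frac{G(1)}{2k\,G(\ell+1)}\quad\text{if }j=0 .
\]
These are probabilities, because $G$ is decreasing and $G(1)/G(\ell+1)\le e^u(L+1)^{3/2}=k$. For a vertex $w$ of depth $j$ with ancestors $w_0,w_1,\dots,w_j=w$, define
\[
S_\ell(w)=\bigcap_{i=0}^{\ell}E_\ell(w_i)\quad(1\le\ell\le j),
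\qquad
f_w=\sum_{\ell=1}^{j}\delta_\ell\,\one_{S_\ell(w)} .
\]
The densities telescope, so $S_\ell(w)$ is $1/(2k)$-random. It depends on $w$ only through $w_\ell$. Our scalar class is $\cG=\{f_w:w\text{ a leaf}\}$.

\paragraph{The vector class and the function $\phi$.}
Let $\cF=\cG^{(1)}\times\dots\times\cG^{(k)}$ be the product of $k$ independent copies of $\cG$. Its values have the form $\sum_\ell\delta_\ell b_\ell$ with $b_\ell\in\{0,1\}^k$. On such vectors put
\begin{equation}\label{eq:phi}
\phi\Big(\sum_{\ell=1}^L\delta_\ell b_\ell\Big)=\frac14\sum_{\ell=1}^L\delta_\ell\,(-1)^{\|b_\ell\|_1}.
\end{equation}
Suppose two sequences $(b_\ell)$ first differ at level $\ell$. Since $\delta_{\ell+1}=\delta_\ell/4$, the two vectors are at least $\frac23\delta_\ell$ apart in $\ell_\infty$, and the two values in \eqref{eq:phi} are at most $\frac23\delta_\ell$ apart. Thus $\phi$ is well defined and $1$-Lipschitz. McShane's extension followed by truncation gives a $1$-Lipschitz function $\R^k\to[-1,1]$.

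\paragraph{Segments.}
To control $\Rad_n(\cG)$ we must limit the mass that an arbitrary measure can put on the random sets. A \emph{segment} $\sigma=(\ell;v_{h+1},\dots,v_j)$ consists of a level $\ell$ and a downward path through depths $h+1,\dots,j$, where $0\le h<j\le\ell\le L$. We write
\[
a=\ell-j+1,\qquad d=\ell-h,\qquad E_\sigma=\bigcap_{i=h+1}^jE_\ell(v_i).
\]
Then $1\le a\le d$, and $E_\sigma$ is $\theta_{a,d}$-random, where
\begin{equation}\label{eq:theta}
\theta_{a,d}=\frac{G(d+1)}{G(a)}\le\min\Big\{(a/d)^{3/2},\ e^{-u/(2a^2)}\Big\}.
\end{equation}
Two segments are \emph{disjoint} if they share no vertex. The sets $E_\sigma$ of pairwise disjoint segments are independent.

\begin{definition}[Bad segment]
For an integer $m\ge1$, let $\cP_m$ be the set of measures on $[N]$ with total mass at most $1$ and all atoms at most $1/m$. Let $\eta=(2L)^{-5}$. For $\nu\in\cP_m$, the segment $\sigma$ is \emph{$(m,\nu)$-bad} if
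\[
\nu(E_\sigma)>2\theta_{a,d}+\zeta_\sigma,
\qquad\text{where}\quad
\zeta_\sigma=a\big(16\sqrt{D_j/m}+\eta\big).
\]
\end{definition}

\begin{lemma}[Few bad segments]\label{lem:bad}
There is an integer $T\le CL^{11}$ such that the following event has probability at least $1-2/k^2$: for every $m\ge1$ and every $\nu\in\cP_m$, there do not exist $T$ pairwise disjoint $(m,\nu)$-bad segments.
\end{lemma}

\begin{lemma}[One coordinate is small]\label{lem:scalar}
On the event of Lemma~\ref{lem:bad}, $\Rad_n(\cG)\le C\sqrt n$ for every $n\ge1$.
\end{lemma}

\begin{proof}[Proof sketch]
We write the empirical measure of the sample as $\sum_ic_i\nu_i$, with $\nu_i\in\cP_{16^i}$ and $\sum_ic_i\le C$. By Lemma~\ref{lem:bad}, we can mark $CL^{13}$ vertices so that every bad segment contains one of them. Cut each path from the root at its last marked vertex. The part before the cut has few possible values and amplitude at most $4^{-L}$, so it is negligible. At distance $d$ after the cut, the random sets have thinned the measure by a factor of about $d^{-3/2}$. That level then contributes about $d^{-3/4}\sqrt{c_i}$, up to logarithms, where $i$ is the index that matches its scale. These terms have a bounded sum by the Cauchy--Schwarz inequality.
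\end{proof}

\begin{lemma}[The composed class is large]\label{lem:vector}
Taking the expectation over the random sets,
\[
\E\,\Rad\big(\phi\circ\cF;(1,\dots,N)\big)\ge cL\sqrt{Nk\log k}.
\]
\end{lemma}

Here we descend the $k$ trees greedily, as in the usual lower bounds for suprema of processes indexed by trees \cite{Tal}. The thinning costs nothing in this step, because the $k$ supports at each level together cover a constant fraction of $[N]$.

\section{Covering the Vector-valued Class}\label{sec:upper}

In this section we outline the proof of Theorem~\ref{th:upper}. The details are in Appendix~\ref{app:upper}. Fix the sample, regard each $\cF_r$ as a subset of $\R^n$, and scale so that $\max_r\Rad_n(\cF_r)=\sqrt n$. As in \cite{SST}, repeating a shattered set shows that
\begin{equation}\label{eq:fat}
\fat_t(\cF_r)\le6/t^2\qquad\text{for all }t>0 .
\end{equation}

The first step is a sup-norm packing bound with no dependence on the range. Its proof is the splitting argument of \cite[Section 4]{RV}, with the counting of shattered pairs from \cite{ABCH,MV}. We apply it at one dyadic radius at a time.

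\begin{lemma}\label{lem:sup}
Let $A\subset\R^m$ satisfy $\fat_s(A)\le6/s^2$ for all $s>0$. If $M$ points of $A$ are pairwise more than $t$ apart in $\ell_\infty$, then
\[
\log M\le Ct^{-2}\,\psi\big(\log(e^2+mt^2)\big).
\]
\end{lemma}

We do not need to approximate a coordinate at all $n$ points. It is enough to do so outside a fraction of about $1/k$ of them. Dudley's subsampling argument \cite{Dudley} then replaces the number of points by the inverse of this fraction.

\begin{lemma}\label{lem:fraction}
Let $A\subset\R^n$ satisfy $\fat_s(A)\le6/s^2$ for all $s>0$, and let $0<\beta\le1$. Suppose that any two of $M$ points of $A$ differ by more than $t$ in more than $\beta n$ coordinates. Then
\[
\log M\le Ct^{-2}\,\psi\big(\log(e^2/\beta)\big).
\]
\end{lemma}

\begin{proof}[Proof sketch of Theorem~\ref{th:upper}]
Apply Lemma~\ref{lem:fraction} to each $\cF_r$ with threshold $2^at$ and fraction $8^{-a}/k$, for $a=0,1,\dots$, and intersect the resulting partitions. After composition with the $\phi_i$, every cell has empirical $L_2$ diameter at most $9t$. The logarithm of the number of cells is at most $Ck\psi(\log(e^2k))/t^2$. Dudley's integral then gives the factor $\Lambda(k,n)$.
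\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have determined the $\ell_\infty$ contraction factor for general Lipschitz functions within $O(\log\log k)$, for every dimension and sample size. It is determined up to constants when $n\le k\log(ek)$ and when $\log n\ge C\sqrt{k/\log(ek)}$. Of the exponent $3/2$ in \eqref{eq:FR}, one half is due to the dimension and the rest to the number of scales, and both parts are necessary.

The remaining factor $\log\log k$ enters only through the factor $\log^2p$ in Lemma~\ref{lem:sup}. We do not know whether it can be removed from Theorem~\ref{th:upper}. Our lower bound uses an oscillating function $\phi$, so it does not rule out better bounds for particular losses or particular classes.

\appendix

\section{Accompanying Lemmas}\label{app:lemmas}

We use the following published results.

\begin{itemize}
\item[(F1)] \emph{Maurer's inequality} \cite{Maurer}. If the $\phi_i$ are $1$-Lipschitz in $\ell_2$, and in particular if they are $1$-Lipschitz in $\ell_\infty$, then
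$\Rad(\phi\circ\cF;x_{1:n})\le\sqrt2\sum_{r}\Rad(\cF_r;x_{1:n})$.

\item[(F2)] \emph{Truncated entropy integral} \cite{SST}. Let $\cH\subset\R^n$ have diameter at most $\Delta$ and covering numbers $\mathcal N(t)$ in the norm $(n^{-1}\sum_ih_i^2)^{1/2}$. For every $\tau>0$,
\[
\E\sup_{h\in\cH}\sum_i\epsilon_ih_i\le4\tau n+12\sqrt n\int_{\min\{\tau,\Delta\}}^{\Delta}\sqrt{\log\mathcal N(t)}\,dt .
\]

\item[(F3)] \emph{VC classes of small sets.} Let $q$ be a probability measure on a finite set, and let the $g_x$ be independent standard Gaussians. Let $\mathcal S$ be a family of VC dimension at most $V$, where $V\ge1$, with $q(S)\le\beta\le1$ for all $S\in\mathcal S$. Then
\[
\E\max_{S\in\mathcal S}\sum_{x\in S}\sqrt{q(x)}\,g_x\le C\sqrt{V\beta\log(e/\beta)} .
\]
This is Dudley's inequality with the $L_2(q)$ covering bound $(2/t)^{CV}$ and diameter at most $\min\{1,\sqrt{2\beta}\}$; see \cite[Theorems 8.1.3 and 8.3.18]{Ver}.
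\end{itemize}

We also use three standard facts \cite{LT,BLM}. A Rademacher average is at most $\sqrt{\pi/2}$ times the corresponding Gaussian average. A $\lambda$-Lipschitz function (in $\ell_2$) of a standard Gaussian vector has variance at most $\lambda^2$. A set of $M$ vectors in $\{\pm1\}^N$ has Rademacher complexity at most $\sqrt{2N\log M}$.

\begin{lemma}\label{lem:anti}
Let $Y$ be a sum of independent centered variables bounded by $1$ in absolute value, and let $V=\E Y^2\ge1$.
\begin{enumerate}
\item[(1)] $\E|Y|\ge\sqrt V/2$ and $P(Y\ge\sqrt V/8)\ge1/64$.
\item[(2)] Suppose the summands have equal variances, and let $Y_1,\dots,Y_M$ be independent copies of $Y$. If $C\le\log M\le V$, then $\E\max_iY_i\ge c\sqrt{V\log M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\E Y^4\le3V^2+V\le4V^2$. H\"older's inequality gives $\E|Y|\ge V^{3/2}/(\E Y^4)^{1/2}\ge\sqrt V/2$. Hence $\E Y_+\ge\sqrt V/4$, and the Paley--Zygmund inequality for $Y_+$ gives the second claim.

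(2) Let $b=\lfloor(\log M)/5\rfloor$. There are at least $V\ge b$ summands. Split them into $b$ blocks of nearly equal size, each of variance at least $V/(2b)\ge1$. Applying (1) to every block shows that $Y\ge\sqrt{bV/128}$ with probability at least $64^{-b}\ge1/M$. So the maximum reaches this value with probability at least $1/2$. Its negative part is at most $|Y_1|$. Therefore $\E\max_iY_i\ge\frac12\sqrt{bV/128}-\sqrt V$, which is enough when $\log M\ge C$.
\end{proof}

\begin{lemma}[Repetition]\label{lem:repeat}
For every class $\cG$, every sample $x_{1:m}$ and every $n\ge m$,
\[
\Rad_n(\cG)\ \ge\ \E\,\Rad\big(\cG;(x_{I_1},\dots,x_{I_n})\big)\ \ge\ \tfrac12\sqrt{n/m}\;\Rad(\cG;x_{1:m}),
\]
where $I_1,\dots,I_n$ are independent and uniform on $[m]$.
\end{lemma}

\begin{proof}
Let $Y_j=\sum_i\epsilon_i\one\{I_i=j\}$. By Lemma~\ref{lem:anti}(1), the common value of $\E|Y_j|$ is at least $\frac12\sqrt{n/m}$. The vector $(Y_j)$ has the same law as $(\epsilon_j'|Y_j|)$, with new independent signs $\epsilon_j'$. Jensen's inequality, conditionally on these signs, gives
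$\E\sup_g\sum_jY_jg(x_j)\ge\E|Y_1|\cdot\Rad(\cG;x_{1:m})$.
\end{proof}

\begin{lemma}\label{lem:mgf}
Let $\xi$ be Bernoulli with mean $\theta\le e^{-b}$, where $b>0$. For all $\lambda\ge0$,
\[
\log\E e^{\lambda\xi}\le2\theta\lambda+2\lambda^2/b .
\]
\end{lemma}

\begin{proof}
The left side is at most $\min\{\lambda,\theta(e^\lambda-1)\}$. If $\lambda\le1$, this is at most $2\theta\lambda$. If $\lambda\ge b/2$, it is at most $\lambda\le2\lambda^2/b$. If $1<\lambda<b/2$, it is at most $e^{-b/2}\le2/b\le2\lambda^2/b$.
\end{proof}

\section{Proofs in Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Lemma~\ref{lem:bad}}

Fix $m$. For a segment $\sigma$ and $\nu\in\cP_m$, define
\[
\lambda_\sigma=\frac{u\zeta_\sigma}{8a^2},
\qquad
X_\sigma(\nu)=m\lambda_\sigma\big(\nu(E_\sigma)-2\theta_{a,d}-\zeta_\sigma\big).
\]
Suppose that $\sigma_1,\dots,\sigma_T$ are pairwise disjoint and $(m,\nu)$-bad. Then $\sum_tX_{\sigma_t}(\nu)>0$. This sum is affine in $\nu$, so it is also positive at some extreme point of $\cP_m$. The extreme points are the measures $\nu_A=\one_A/m$ with $|A|\le m$, and there are at most $(N+1)^m$ of them.

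Fix such an $A$. The variable $m\nu_A(E_\sigma)$ is a sum of at most $m$ independent Bernoulli variables of mean $\theta_{a,d}$. By \eqref{eq:theta}, Lemma~\ref{lem:mgf} applies with $b=u/(2a^2)$. It gives
\[
\log\E e^{X_\sigma(\nu_A)}
\le m\Big(\frac{4a^2\lambda_\sigma^2}{u}-\lambda_\sigma\zeta_\sigma\Big)
=-\frac{mu\zeta_\sigma^2}{16a^2}
\le-16uD_j-\frac{mu\eta^2}{16}
\le-4D_j\log k-\frac{mu\eta^2}{16},
\]
where the last step uses \eqref{eq:u}. At most $L^2k^{2D_j}\le k^{3D_j}$ segments end at depth $j$, and $\sum_jk^{-D_j}\le1$. Hence
\[
\sum_\sigma\E e^{X_\sigma(\nu_A)}\le e^{-mu\eta^2/16}.
\]
For disjoint segments the variables $X_{\sigma_t}(\nu_A)$ are independent. Markov's inequality, summed over $A$ and over all $T$-tuples of disjoint segments, bounds the probability of failure for this $m$ by
\[
(N+1)^m\exp(-Tmu\eta^2/16).
\]
We have $\log(N+1)+2\log k\le CLu$. So there is an integer $T\le CL/\eta^2\le CL^{11}$, independent of $m$, for which this probability is at most $k^{-2m}$. Summing over $m\ge1$ proves the lemma. \qed

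\subsection{Proof of Lemma~\ref{lem:scalar}}

Fix the random sets so that the event of Lemma~\ref{lem:bad} holds. Let $q$ be the empirical measure of a sample $x_{1:n}$, and put
\[
Z(f)=\sum_{x\in[N]}\sqrt{q(x)}\,g_x\,f(x),
\]
with independent standard Gaussians $g_x$. Replacing the signs by Gaussians and merging repeated points gives
$\Rad(\cG;x_{1:n})\le\sqrt{\pi n/2}\;\E\max_wZ(f_w)$,
where $w$ runs over the leaves. It is therefore enough to show that $\E\max_wZ(f_w)\le C$.

\paragraph{Step 1: the family $\{S_\ell(w)\}_w$ has VC dimension at most $CD_\ell$.}
Suppose it shatters a set $A$ of size $m\ge128^2D_\ell$, and let $\nu=\one_A/m$. At least $2^{m-1}$ subsets of $A$ have size at least $m/2$. So at least $2^{m-1}$ vertices $v$ of depth $\ell$ have $\nu(E_\ell(v))\ge1/2$. For the segment $(\ell;v)$ we have $a=d=1$, and for large $k_0$,
\[
2\theta_{1,1}+\zeta_\sigma\le2e^{-u/2}+\tfrac18+\tfrac1{32}<\tfrac12 .
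\]
These segments are therefore bad, and they are disjoint. Hence $2^{m-1}<T$, which gives $m\le C\log(eL)\le CD_\ell$.

\paragraph{Step 2: decomposition of $q$.}
Rank the points of $[N]$ in decreasing order of $q$. Let $B_0$ consist of the first point. For $1\le i<2L$, let $B_i$ consist of the points with rank in $(16^{i-1},16^i]$. Let $B_{2L}$ consist of all remaining points. Put
\[
c_i=16^i\max_{x\in B_i}q(x)\quad(i<2L),\qquad c_{2L}=16,\qquad \nu_i=q\one_{B_i}/c_i .
\]
Here the maximum over an empty set is $0$, and $\nu_i=0$ when $c_i=0$. Then $q=\sum_ic_i\nu_i$ and $\nu_i\in\cP_{16^i}$. For $i=2L$ the latter holds because $q\le16^{1-2L}$ on $B_{2L}$.

If $1\le i<2L$ and $B_i$ is nonempty, then $B_{i-1}$ has at least $16^{i-1}/2$ points, each of mass at least $\max_{B_i}q$. Thus $c_i\le32\,q(B_{i-1})$. Since $c_0\le1$,
\begin{equation}\label{eq:ci}
\sum_{i=0}^{2L}c_i\le49 .
\end{equation}

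\paragraph{Step 3: cutting at the last marked vertex.}
For each $i$ choose a maximal family of pairwise disjoint $(16^i,\nu_i)$-bad segments. Mark the root and all vertices of the chosen segments. The set $\mathcal M$ of marked vertices has size at most $1+(2L+1)TL\le CL^{13}$. By maximality, a segment with no marked vertex is not $(16^i,\nu_i)$-bad for any $i$. The marking does not depend on the Gaussians.

For a leaf $w$, let $h(w)$ be the largest $h$ such that $w_h$ is marked. For each value $h$ that occurs, put
\[
W_h=\max_{w:\,h(w)=h}Z(f_w-f_{w_h}).
\]
Then $\max_wZ(f_w)\le\max_{v\in\mathcal M}Z(f_v)+\max_hW_h$. All the functions here are bounded by $\sum_\ell\delta_\ell\le4^{-L}$, so every $Z(f_v)$ and every $W_h$ has variance at most $16^{-L}$. Bounding a maximum of centered variables by their Euclidean norm, we get
\begin{equation}\label{eq:cut}
\E\max_wZ(f_w)\le4^{-L}\big(\sqrt{|\mathcal M|}+\sqrt{L+1}\big)+\max_h\E W_h\le C+\max_h\E W_h .
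\end{equation}
Now fix $h$. We have $\E W_h\le\sum_{d=1}^{L-h}\gamma_d$, where
\[
\gamma_d=\delta_\ell\;\E\max_{w:\,h(w)=h}Z(\one_{S_\ell(w)}),\qquad \ell=h+d .
\]

\paragraph{Step 4: the bound at distance $d$.}
Let $s=s(d)=\lceil2\log_2(d+1)\rceil$, so that $4^{-s}\le d^{-4}$. Let $i_0=L+\ell\le2L$, so that $D_\ell=16^{i_0}$. The set $U=\bigcup_{i<i_0-s}B_i$ has at most $16^{i_0-s}$ points. By the Cauchy--Schwarz inequality, its contribution to $\gamma_d$ is at most
\begin{equation}\label{eq:head}
\delta_\ell\sum_{x\in U}\sqrt{q(x)}\;\E|g_x|\le\delta_\ell\sqrt{|U|}\le d^{-4}.
\end{equation}

Let $h(w)=h$ and $1\le a\le d$. The segment $\sigma=(\ell;w_{h+1},\dots,w_{\ell-a+1})$ has no marked vertex, and $S_\ell(w)\subset E_\sigma$. Since $a\eta\le d^{-4}$, for every $i$ we have
\begin{equation}\label{eq:mass}
\nu_i(S_\ell(w))\le2\theta_{a,d}+64\,a\,4^{i_0-i-a}+d^{-4}.
\end{equation}
We use this in two ways.
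\begin{itemize}
\item If $i>i_0+s$, take $a=1$. This gives $\nu_i(S_\ell(w))\le2\theta_{1,d}+Cd^{-4}$.
\item If $|i-i_0|\le s$, then $\nu_i(S_\ell(w))\le C(s/d)^{3/2}$. When $2s\le d$, this follows from \eqref{eq:mass} with $a=2s$ and from \eqref{eq:theta}. When $2s>d$, it holds because $\nu_i$ has mass at most $1$.
\end{itemize}
Write $Q_d=\sum_{i:\,|i-i_0|\le s}c_i$. Using \eqref{eq:ci}, we obtain for every leaf with $h(w)=h$
\[
q(S_\ell(w)\setminus U)\le\beta_d:=\min\Big\{1,\ C\big[(s/d)^{3/2}Q_d+\theta_{1,d}+d^{-4}\big]\Big\}.
\]
We may take $C\ge1$. Then $\beta_d\ge d^{-4}$, and so $\log(e/\beta_d)\le Cs$. By Step 1, the sets $S_\ell(w)\setminus U$ form a family of VC dimension at most $CD_\ell=C\delta_\ell^{-2}$. Thus (F3) and \eqref{eq:head} give
\begin{equation}\label{eq:gamma}
\gamma_d\le C\Big[s^{5/4}d^{-3/4}\sqrt{Q_d}+\sqrt{s\,\theta_{1,d}}+\sqrt s\,d^{-2}\Big].
\end{equation}

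\paragraph{Step 5: summation over $d$.}
The last term of \eqref{eq:gamma} has a bounded sum.

For the middle term, note that $\theta_{1,d}=(d+1)^{-3/2}e^{-ud/(d+1)}$. The indices $d\le u$ contribute at most $Cue^{-u/4}\le C$. For $u<d\le L$ we have $\theta_{1,d}\le e^{1-u}d^{-3/2}$ and $s\le C\log k$. These indices contribute at most $Ce^{-u/2}L^{1/4}\sqrt{\log k}$, which is at most $C$ by \eqref{eq:u}.

For the first term, let $J_i=\{d\in[L-h]:|i-L-h-d|\le s(d)\}$. Suppose $J_i$ is nonempty, with smallest element $d_-$ and largest element $d_+$. Then $d_+-d_-\le2s(d_+)$. Since $s$ grows logarithmically, this gives $d_-\ge cd_+$. Hence
\[
\sum_{d\in J_i}d^{-1/4}\le Cs(d_+)\,d_+^{-1/4}\le C .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:ci},
\[
\sum_ds(d)^{5/4}d^{-3/4}\sqrt{Q_d}
\le\Big(\sum_{d\ge1}s(d)^{5/2}d^{-5/4}\Big)^{1/2}
\Big(\sum_ic_i\sum_{d\in J_i}d^{-1/4}\Big)^{1/2}\le C .
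\]
So $\E W_h\le C$ for every $h$, and \eqref{eq:cut} completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:vector}}

A superscript $(r)$ refers to the $r$-th copy of the random sets. For leaves $w^1,\dots,w^k$ and the corresponding $f\in\cF$, definition \eqref{eq:phi} gives
\begin{equation}\label{eq:levels}
\sum_{x\in[N]}\epsilon_x\phi(f(x))=\frac14\sum_{\ell=1}^L\delta_\ell Y_{\ell,k},
\qquad
Y_{\ell,r}=\sum_{x\in[N]}\epsilon_x\prod_{r'\le r}\Big(1-2\cdot\one\big\{x\in S^{(r')}_\ell(w^{r'})\big\}\Big).
\end{equation}
We choose the vertices $w^r_\ell$ in lexicographic order of $(\ell,r)$. The signs are known from the start. At step $(\ell,r)$ we reveal all the sets $E^{(r)}_\ell(\cdot)$, and we take for $w^r_\ell$ the child of $w^r_{\ell-1}$ that maximizes $Y_{\ell,r}$. The sets revealed at this step are independent of everything used earlier.

Condition on the earlier steps. Write $Y_{\ell,r-1}=\sum_xz_x$, where the summands $z_x\in\{\pm1\}$ are now fixed. Let $\rho=G(2)/G(1)\le1/2$. The set
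\[
A=\bigcap_{j<\ell}E^{(r)}_\ell(w^r_j)
\]
is $1/(2k\rho)$-random. The $k^{D_\ell}$ children $v$ of $w^r_{\ell-1}$ carry $\rho$-random sets $E^{(r)}_\ell(v)$, independent of each other and of $A$. With our choice of child,
\[
Y_{\ell,r}=Y_{\ell,r-1}-2\rho\sum_{x\in A}z_x
+2\max_v\sum_{x\in A}z_x\Big(\rho-\one\big\{x\in E^{(r)}_\ell(v)\big\}\Big).
\]
The conditional mean of $2\rho\sum_{x\in A}z_x$ is $Y_{\ell,r-1}/k$.

Given $A$, the last term is a maximum of centered variables, so its mean is nonnegative. Since $\E|A|=N/(2k\rho)\ge8$, Chebyshev's inequality gives $|A|\ge N/(4k\rho)$ with probability at least $1/2$. In that case each sum in the maximum has variance
\[
|A|\rho(1-\rho)\ge\frac N{8k}\ge D_L\log k\ge\log\big(k^{D_\ell}\big),
\]
so Lemma~\ref{lem:anti}(2) applies when $k_0$ is large. Therefore
\[
\E Y_{\ell,r}\ge\Big(1-\frac1k\Big)\E Y_{\ell,r-1}+c\sqrt{\frac{ND_\ell\log k}{k}} .
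\]
Now $\E Y_{\ell,0}=0$ and $\sum_{r=0}^{k-1}(1-1/k)^r\ge k/2$. Hence $\E Y_{\ell,k}\ge c\sqrt{ND_\ell\,k\log k}$. Since $\delta_\ell\sqrt{D_\ell}=1$, the lemma follows from \eqref{eq:levels}. \qed

\subsection{Proofs of Proposition~\ref{prop:example} and Theorem~\ref{th:lower}}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $X=\Rad(\phi\circ\cF;(1,\dots,N))$, which is a function of the random sets. At level $\ell$, the products in \eqref{eq:levels} give at most $k^{2kD_\ell}$ sign vectors. So for every realization,
\[
X\le\frac14\sum_{\ell=1}^L\delta_\ell\sqrt{4NkD_\ell\log k}=\frac L2\sqrt{Nk\log k}.
\]
Let $\mathcal E$ be the event that the conclusion of Lemma~\ref{lem:bad} holds for all $k$ copies. Its complement has probability at most $2/k$. By Lemma~\ref{lem:vector},
\[
\E[X\one_{\mathcal E}]\ge(c-1/k)\,L\sqrt{Nk\log k}.
\]
For large $k_0$, some realization in $\mathcal E$ therefore has $X\ge(c/2)L\sqrt{Nk\log k}$. Lemma~\ref{lem:scalar} applies to each of its coordinates.
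\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Apply Lemma~\ref{lem:repeat} to the scalar class $\phi\circ\cF$ of Proposition~\ref{prop:example}. This shows that
\begin{equation}\label{eq:L}
\kappa(k,n)\ge cL\sqrt{k\log k}
\quad\text{if}\quad k\ge k_0,\quad (L+1)^2\le\frac k{\log k},\quad n\ge9\cdot256^L\,k\log k .
\end{equation}
We may assume $k_0/\log k_0\ge4$. Let $C_1=9\cdot256$. If $k<k_0$ or $n<C_1k_0\log k_0$, the theorem follows from $\kappa\ge1$. Otherwise there are two cases.

Suppose $n\ge C_1k\log k$, and take the largest $L\ge1$ allowed in \eqref{eq:L}. If $(L+2)^2>k/\log k$, then $L\sqrt{k\log k}\ge k/3$. If not, then $n<9\cdot256^{L+1}k\log k$, and so $L\ge c\Lambda(k,n)$. The theorem follows in both situations.

Suppose $n<C_1k\log k$. Take the largest integer $k'\ge k_0$ with $C_1k'\log k'\le n$. Then $k'<k$ and $k'\log k'\ge cn$. By \eqref{eq:L} with $L=1$, we get $\kappa(k,n)\ge\kappa(k',n)\ge c\sqrt n$.
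\end{proof}

\section{Proofs in Section~\ref{sec:upper}}\label{app:upper}

\subsection{Proofs of Lemmas~\ref{lem:sup} and~\ref{lem:fraction}}

We begin with a single radius, following the method of \cite{RV}.

\begin{lemma}\label{lem:local}
Let $D\ge1$ and $p=\log(e^2+m/D)$. Suppose that the points of $A\subset[-1,1]^m$ are pairwise more than $1/2$ apart in $\ell_\infty$, and that $\fat_t(A)\le D/t^2$ for all $t>0$. Then $\log|A|\le CD\psi(p)$.
\end{lemma}

\begin{proof}
We use the bound $\sum_{s\le v}\binom ms\le(e(1+m/v))^v$, which holds for all real $v>0$. Put
\[
J=\lceil\log_2(4p)\rceil,\qquad g=\frac1{4(J+1)},\qquad M_0=\sum_{s\le2D}\binom ms4^s\le e^{CDp}.
\]

\emph{Splitting.} Let $A'\subset A$ with $|A'|>2M_0$. We claim that there are a coordinate $i$ and a level $\tau\in g\mathbb Z$ such that the sets
$A_-=\{f\in A':f_i\le\tau\}$ and $A_+=\{f\in A':f_i\ge\tau+g\}$
are nonempty and
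\begin{equation}\label{eq:split}
\sqrt{|A_-|}+\sqrt{|A_+|}\ge\sqrt{|A'|}.
\end{equation}

Let $f$ be uniform on $A'$, and let $\mu_i$ be a median of $f_i$. Call $i$ a \emph{spike} of $f$ if $|f_i-\mu_i|\ge1/4$. Divide $[-1,1]$ into four intervals of length $1/2$. By separation, a point of $A'$ is determined by its spikes and by the intervals that contain its values there. So at most $M_0$ points have at most $2D$ spikes, and the mean number of spikes exceeds $D$. After reflecting a coordinate if necessary, some $i$ satisfies
\[
P(f_i\ge\mu_i+1/4)\ge\frac D{2m}\ge e^{-2p}.
\]
Let $\tau_0$ be the least point of $g\mathbb Z$ strictly above $\mu_i$. Put $\tau_j=\tau_0+jg$ and $b_j=-\log P(f_i\ge\tau_j)$. Then $b_0\ge\log2$. Also $\tau_J\le\mu_i+1/4$, so $b_J\le2p<2^J\log2$. Hence $b_{j+1}\le2b_j$ for some $j<J$. Take $\tau=\tau_j$ and $y=e^{-b_j}\in(0,1/2]$. The fractions of $A'$ in $A_-$ and $A_+$ are at least $1-y$ and $y^2$. Since $\sqrt{1-y}+y\ge1$, the claim follows.

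\emph{Counting.} Consider pairs $(S,h)$ with $S\subset[m]$ and $h\in(g\mathbb Z)^S$. Say that $A'$ shatters $(S,h)$ if, for every $S'\subset S$, some $f\in A'$ has $f\ge h+g$ on $S'$ and $f\le h$ on $S\setminus S'$. Let $\mathrm{sh}(A')$ be the number of pairs it shatters, including the empty pair.

Suppose that both $A_-$ and $A_+$ shatter $(S,h)$. Then $i\notin S$, since otherwise $h_i+g\le\tau$ and $h_i\ge\tau+g$. Adding the coordinate $i$ with level $\tau$ gives a pair that is shattered by $A'$ but by neither $A_-$ nor $A_+$. Thus $\mathrm{sh}(A')\ge\mathrm{sh}(A_-)+\mathrm{sh}(A_+)$. Together with \eqref{eq:split}, induction on $|A'|$ shows that
\[
\mathrm{sh}(A')\ge\sqrt{|A'|/(2M_0)}
\]
for every nonempty $A'\subset A$. The case $|A'|\le2M_0$ is trivial.

On the other hand, if $A$ shatters $(S,h)$, then $|S|\le\fat_{g/2}(A)\le v:=4D/g^2$, and each $h_i$ has at most $3/g$ possible values. Since $v\ge D$ and $1/g\le C\log p$,
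\[
\log\mathrm{sh}(A)\le v\big(1+p+\log(3/g)\big)\le CD\,p\log^2p .
\]
Comparing the two bounds on $\mathrm{sh}(A)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sup}]
No coordinate is $s$-shattered when $s>\sqrt6$, so $A$ lies in a cube of radius $3$. If $t\ge6$ then $M\le1$, so assume $t<6$. Put $t_j=2^{j-1}t$, and let $J\ge1$ be the least index with $t_J\ge3$. Then $t_J<6$. Let $p_0=\log(e^2+mt^2)$.

Fix $1\le j\le J$, and consider the part of $A$ in a cube of radius $t_j$. After translation and division by $t_j$, it lies in $[-1,1]^m$ and satisfies the dimension bound of Lemma~\ref{lem:local} with $D=36/t_j^2\ge1$. The corresponding $p$ is at most $(1+j)p_0$. A maximal separated subset is a cover. So this part of $A$ is covered by at most
\[
\exp\big(C4^{-j}t^{-2}\psi((1+j)p_0)\big)
\]
cubes of radius $t_{j-1}$.

Apply this for $j=J,J-1,\dots,1$. We obtain a cover of $A$ by cubes of radius $t/2$, and the logarithm of their number is at most
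\[
Ct^{-2}\sum_{j\ge1}4^{-j}\psi((1+j)p_0)\le Ct^{-2}\psi(p_0).
\]
Each cube contains at most one of the $M$ points.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fraction}]
Assume $M\ge2$, and let $m=\lceil2\beta^{-1}\log M\rceil\le4\beta^{-1}\log M$. Draw $m$ coordinates independently and uniformly. A given pair of points is within $t$ on all of them with probability at most $e^{-\beta m}\le M^{-2}$. So there is a set of at most $m$ coordinates on which all pairs are more than $t$ apart in $\ell_\infty$.

Let $y=t^2\log M$ and $b=\log(e^2/\beta)$. Lemma~\ref{lem:sup}, applied to the projection of $A$ on these coordinates, gives
\[
y\le C\psi\big(\log(e^2+4y/\beta)\big)\le C\psi\big(b+\log(1+y)\big).
\]
If $\log(1+y)\le b$, then $y\le C\psi(2b)\le C\psi(b)$. Otherwise $y\le C\psi(2\log(1+y))$, which forces $y\le C$. In both cases $y\le C\psi(b)$.
\end{proof}

\subsection{Proofs of Theorem~\ref{th:upper} and Corollary~\ref{cor:main}}

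\begin{proof}[Proof of Theorem~\ref{th:upper}]
By (F1), $\kappa(k,n)\le\sqrt2\,k$. For the other two bounds let $R=\max_r\Rad_n(\cF_r)$. If $R=0$, then $\cF$ has one element, and if $R=\infty$ there is nothing to prove. Otherwise we rescale $\cF$ and the $\phi_i$, keeping the latter $1$-Lipschitz, so that $R=\sqrt n$.

If $\cF_r$ $t$-shatters $m$ of the sample points, its complexity on those points is at least $mt$. Lemma~\ref{lem:repeat} then gives $\sqrt n\ge\frac12t\sqrt{nm}$, which proves \eqref{eq:fat}. In particular, the values of $\cF_r$ at one sample point differ by less than $5$. So the set
\[
\cH=\big\{(\phi_i(f(x_i)))_{i\le n}:f\in\cF\big\}
\]
has $\ell_\infty$ diameter at most $5$. Its complexity is at most $5n$, and therefore $\kappa(k,n)\le5\sqrt n$.

Fix $t>0$. For $r\in[k]$ and each integer $a\ge0$, let $\beta_a=8^{-a}/k$. Take a maximal subset of $\cF_r$ in which any two elements differ by more than $2^at$ at more than $\beta_an$ sample points. Assign each element of $\cF_r$ to an element of this subset from which it differs by more than $2^at$ at no more than $\beta_an$ points. This induces a partition of $\cF$, which is trivial once $2^at\ge5$. Take the common refinement over all $r$ and $a$. By Lemma~\ref{lem:fraction}, the logarithm of the number of cells is at most
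\[
Ck\sum_{a\ge0}4^{-a}t^{-2}\,\psi\big(\log(e^28^ak)\big)\le C\,\Gamma^2t^{-2},
\qquad \Gamma^2:=k\,\psi\big(\log(e^2k)\big).
\]

Let $f,f'$ lie in the same cell. For every $a$, the fraction of indices $i$ with $\|f(x_i)-f'(x_i)\|_\infty>2^{a+1}t$ is at most $2k\beta_a=2\cdot8^{-a}$. Hence
\[
\frac1n\sum_{i=1}^n\big(\phi_i(f(x_i))-\phi_i(f'(x_i))\big)^2
\le4t^2+\sum_{a\ge0}(2^{a+2}t)^2\cdot2\cdot8^{-a}=68\,t^2 .
\]
So the covering numbers of $\cH$ satisfy $\log\mathcal N(9t)\le C\Gamma^2/t^2$. Apply (F2) with $\tau=\Gamma/\sqrt n$ and $\Delta=5$. This gives
\[
\Rad(\phi\circ\cF;x_{1:n})\le C\,\Gamma\sqrt n\,\log\Big(e+\frac{\Delta\sqrt n}{\Gamma}\Big)\le C\,\Gamma\,\Lambda(k,n)\,R ,
\]
where we used $\Gamma^2\ge ck\log(ek)$. Since $\Gamma\le C\sqrt{k\log(ek)}\,\log\log(e^2k)$, this is the third bound. For Remark~\ref{rem:range}, take instead $\Delta=2B\sqrt n/R$, with $B$ and $R$ measured before rescaling.
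\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) For $k\ge n$, Theorem~\ref{th:upper} gives $\kappa(k,n)\le C\sqrt n\le C\sqrt k$. For $k<n$, its third term gives the stated upper bound. For the lower bound take $k=\lceil\sqrt n\,\rceil$. Then $\Lambda(k,n)\ge c\log n$, and each of the three terms in Theorem~\ref{th:lower} is at least $c\sqrt k\log^{3/2}n$.

For this $k$ and large $n$, the lower bound is attained by the class in Proposition~\ref{prop:example}, for which we can take $B=1$. By (F1), its value of $R$ is at least $c\sqrt{nk}/k\ge c$. Thus $\log(Bn/R)\le C\log n$, and no exponent below $3/2$ is possible in \eqref{eq:FR}.

(b) If the constant in the hypothesis is large enough, then $n\ge(ek)^4$. Hence $\sqrt n\ge k$ and $\Lambda(k,n)\ge\frac12\log n\ge\sqrt{k/\log(ek)}$. Theorem~\ref{th:lower} gives $\kappa(k,n)\ge ck$, and (F1) gives the upper bound.
\end{proof}

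\begin{thebibliography}{99}

\bibitem{ABCH}
N.~Alon, S.~Ben-David, N.~Cesa-Bianchi and D.~Haussler.
Scale-sensitive dimensions, uniform convergence, and learnability.
\emph{Journal of the ACM}, 44(4):615--631, 1997.

\bibitem{AK}
I.~Attias and A.~Kontorovich.
Fat-shattering dimension of $k$-fold aggregations.
arXiv:2110.04763.

\bibitem{BM}
P.~L. Bartlett and S.~Mendelson.
Rademacher and Gaussian complexities: risk bounds and structural results.
\emph{Journal of Machine Learning Research}, 3:463--482, 2002.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities}.
Oxford University Press, 2013.

\bibitem{CMK}
M.~Csik\'os, N.~H. Mustafa and A.~Kupavskii.
Tight lower bounds on the VC-dimension of geometric set systems.
\emph{Journal of Machine Learning Research}, 20, 2019.

\bibitem{Dudley}
R.~M. Dudley.
Central limit theorems for empirical measures.
\emph{Annals of Probability}, 6(6):899--929, 1978.

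\bibitem{EA}
D.~Eisenstat and D.~Angluin.
The VC dimension of $k$-fold union.
\emph{Information Processing Letters}, 101(5):181--184, 2007.

\bibitem{FMN}
C.~Fefferman, S.~Mitter and H.~Narayanan.
Testing the manifold hypothesis.
\emph{Journal of the American Mathematical Society}, 29(4):983--1049, 2016.

\bibitem{FR}
D.~J. Foster and A.~Rakhlin.
$\ell_\infty$ vector contraction for Rademacher complexity.
arXiv:1911.06468, 2019.

\bibitem{LT}
M.~Ledoux and M.~Talagrand.
\emph{Probability in Banach Spaces}.
Springer, 1991.

\bibitem{LDZK}
Y.~Lei, \"U.~Dogan, D.-X. Zhou and M.~Kloft.
Data-dependent generalization bounds for multi-class classification.
arXiv:1706.09814.

\bibitem{Maurer}
A.~Maurer.
A vector-contraction inequality for Rademacher complexities.
In \emph{Algorithmic Learning Theory}, 2016. arXiv:1605.00251.

\bibitem{MV}
S.~Mendelson and R.~Vershynin.
Entropy and the combinatorial dimension.
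\emph{Inventiones Mathematicae}, 152:37--55, 2003.

\bibitem{RK}
H.~W.~J. Reeve and A.~Kab\'an.
Optimistic bounds for multi-output prediction.
arXiv:2002.09769, 2020.

\bibitem{RV}
M.~Rudelson and R.~Vershynin.
Combinatorics of random processes and sections of convex bodies.
\emph{Annals of Mathematics}, 164(2):603--648, 2006.

\bibitem{SST}
N.~Srebro, K.~Sridharan and A.~Tewari.
Smoothness, low noise and fast rates.
In \emph{Advances in Neural Information Processing Systems}, 2010.

\bibitem{Tal}
M.~Talagrand.
\emph{Upper and Lower Bounds for Stochastic Processes}.
Springer, 2014.

\bibitem{Ver}
R.~Vershynin.
\emph{High-Dimensional Probability}.
Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
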